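\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Distributional synthetic controls\\ with unknown production functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributional synthetic controls recover a counterfactual distribution when the production function, which maps unobservables to outcomes, is affine. Changes-in-changes allows any increasing production function, but holds the distribution of the unobservables fixed over time. This article removes both restrictions at once. The production function is unknown, increasing, and different in every period, and the latent quantile functions have a common support and $r$ time-varying factors. We show that $r+2$ control units, one of which is a latent barycenter of the others, generically identify the entire counterfactual distribution from a single pre-treatment period. This number is sharp: with $r+1$ control units one learns only that each counterfactual quantile lies between those of the controls. The production function is recovered from a random walk along the optimal transport maps between the control units. We construct a consistent estimator that uses only ranks. For bounded unobservables it converges uniformly at the parametric rate to a Gaussian process, and the bootstrap is valid, without any smoothness of the production functions.
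\end{abstract}

\section{Introduction}

The method of synthetic controls (Abadie and Gardeazabal 2003, Abadie, Diamond and Hainmueller 2010) predicts the untreated outcome of a treated unit by a weighted average of control units. Gunsilius (2023) extended it to whole distributions by averaging quantile functions. The resulting method needs only a few units and one pre-treatment period, and it delivers quantile effects, Lorenz curves, and other features of the counterfactual distribution.

Its justification rests on a functional form. In the causal model $Y_{jt,N}=h(t,U_{jt})$, the production function $h(t,\cdot)$ is required to act as a scaled isometry on the Wasserstein space. Applied to Dirac measures, this says that $h(t,\cdot)$ is affine. The researcher must therefore know whether to average wages, log wages, or some other transformation, and must know this for the post-treatment periods. A change in the wage structure that stretches the upper tail more than the lower one violates the assumption. The changes-in-changes estimator of Athey and Imbens (2006) allows any increasing $h(t,\cdot)$. In return it requires the distribution of $U_{jt}$ to be constant over time, which excludes the unit-specific trends that synthetic controls were designed for.

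In this article we show that one can allow for unknown production functions and unit-specific trends together, at the cost of one additional control unit. This unit must itself have a synthetic control among the other controls, on the latent scale. We call it the \emph{placebo unit}, because placebo tests rely on the same premise. Since the placebo unit is never treated, we can ask in every period on which scale its synthetic control reproduces it. The answer is unique up to affine maps, and it is the inverse of $h(t,\cdot)$.

There are three main results. Theorem \ref{thm:scale} shows that, given the weights, the control units identify the production function in each period. Theorem \ref{thm:weights} identifies the weights, although the pre-treatment production functions are unknown as well. One pre-treatment period suffices generically, and with one factor and regular bounded unobservables it always suffices. Theorem \ref{thm:est} provides a consistent estimator and, for bounded unobservables, a functional central limit theorem that accounts for the estimation of both the weights and the production functions. Proposition \ref{prop:nec} shows that the placebo unit cannot be dispensed with. Without it, an open set of weights fits the pre-treatment data perfectly, each on its own scale.

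The subsequent literature on distributional synthetic controls has developed inference for linear averages of quantile functions (Van Dijcke, Gunsilius and Wright 2024, Zhang, Zhang and Zhang 2024, Alvarez and Orestes 2026). It has also moved the linear structure to other representations chosen by the researcher (Okano and Kurisu 2026, Wied 2026). Chen and Feng (2023) add group-level unobservables and retain an isometry condition. The mixture model of Kato et al.\ (2023) is preserved under transformations, but it treats the treated population as a pool of the control populations. Closest to our question is Tian (2023), who allows an unknown monotone link for aggregate outcomes and lets the numbers of controls and periods tend to infinity. Botosaru, Muris and Pendakur (2023) identify time-varying transformations from individual panels with covariates, and Roth and Sant'Anna (2023) study the dependence on functional form in difference-in-differences. We know of no earlier identification result for synthetic controls with unknown production functions and finitely many units and periods.

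Several of our tools come from elsewhere. Iterating quantile-to-quantile maps to obtain identification is an idea of D'Haultf\oe uille and F\'evrier (2015) and Torgovitsky (2015). Coordinates in which a random walk on homeomorphisms is a martingale were constructed for symmetric walks by Deroin, Kleptsyn, Navas and Parwani (2013), whose coupling argument we adapt. Related uniqueness results appear in Jarczyk (1991), Alsed\`a and Misiurewicz (2014), and Brofferio, Buraczewski and Szarek (2020). The bounded case of Theorem \ref{thm:scale} is an argument of this known type.

\section{A synthetic controls model without a functional form}

\subsection{The causal model}

We observe $J+1$ units in periods $t=1,\ldots,T$. Unit $1$ is treated after period $T_0\geq1$, and the other units are never treated. Unit $2$ is the placebo unit. The remaining $m=J-1\geq2$ controls form the \emph{base} $B=\{3,\ldots,J+1\}$. Untreated outcomes are
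\[
Y_{jt,N}=h(t,U_{jt}).
\]
We write $F_{jt}$ and $Q_{jt}$ for the distribution and quantile function of $Y_{jt,N}$. They are observed unless $j=1$ and $t>T_0$. Let $V_{jt}$ be the quantile function of $U_{jt}$, and put $V_t=(V_{jt})_{j\in B}$ and $Q_t=(Q_{jt})_{j\in B}$. Scalar functions act on vectors entrywise. The set of weight vectors on $B$ with positive entries summing to one is $\Delta^\circ$, and $\Theta=\Delta^\circ\times\Delta^\circ$.

\begin{assumption}\label{ass:model}
There are weights $\theta=(\kappa,\lambda)\in\Theta$ and open intervals $I_t$ such that for every $t$:
\begin{enumerate}
\item[(i)] $h(t,\cdot)$ is continuous and strictly increasing on $I_t$;
\item[(ii)] each $V_{jt}$ is an increasing homeomorphism from $(0,1)$ onto $I_t$, and there is no $q$ at which all $V_{jt}(q)$, $j\in B$, coincide;
\item[(iii)] $V_{2t}=\kappa\cdot V_t$ and $V_{1t}=\lambda\cdot V_t$.
\end{enumerate}
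\end{assumption}

Part (iii) says that the latent distributions of the placebo unit and the treated unit are Wasserstein barycenters of those of the base, with stable weights. Nothing else links the periods. In particular, individuals need not keep their ranks. The leading example is the factor model
\begin{equation}\label{eq:factor}
Q_{jt}(q)=h\bigl(t,\ \alpha_t(q)+\mu_j\cdot f_t(q)\bigr),\qquad \mu_j\in\R^r,
\end{equation}
in which $h$, $\alpha_t$, $f_t$ and $\mu_j$ are all unknown. Part (iii) holds with $m=r+1$ when $\mu_1$ and $\mu_2$ lie in the interior of the simplex spanned by the loadings of the base. We take the roles of the units as given. Any further controls can be set aside.

\subsection{Regularity of the latent distributions}

Some results require the transport maps between the latent distributions to be smooth. We never require this of $h$.

\begin{definition}
Let $\mathcal V(I)$ be the set of vectors $\psi=(\psi_j)_{j\in B}$ of increasing $C^1$-diffeomorphisms of $I$ such that the $\psi_j$ do not all coincide at any point, and $\psi'$ converges at each end of $I$ to a non-constant vector $\sigma\in(0,\infty)^m$. We call $\sigma$ the \emph{slope vector} of that end. Period $t$ is \emph{regular} if $V_t=\psi_t\circ R_t$ for some $\psi_t\in\mathcal V(I_t)$ and some increasing homeomorphism $R_t:(0,1)\to I_t$.
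\end{definition}

One example is given by latent densities that are continuous and positive on $[0,1]$ and are not all equal at either endpoint. Another is given by Gaussian latent distributions with unequal variances and no common quantile. We measure distances in $\mathcal V(I)$ by the norm $\max_j(|\psi_j(x_0)|+\sup|\psi_j'|)$ for a fixed $x_0\in I$. Then $\mathcal V(I)$ is open in the complete space of $C^1$ vectors that fix the finite ends of $I$ and whose derivatives have finite limits at both ends. Hence Baire's theorem applies to it.

\section{The method}

\subsection{The random walk of the placebo unit}

Let $\phi_t$ be the inverse of $h(t,\cdot)$. By Assumption \ref{ass:model},
\begin{align}
\phi_t(Q_{2t}(q))&=\sum_{j\in B}\kappa_j\,\phi_t(Q_{jt}(q)),\label{eq:placebo}\\
\phi_t(Q_{1t}(q))&=\sum_{j\in B}\lambda_j\,\phi_t(Q_{jt}(q))\label{eq:treated}
\end{align}
for all $q\in(0,1)$. Equation \eqref{eq:placebo} involves only control units. Consider the random walk that moves from $y$ to $Q_{jt}(F_{2t}(y))$ with probability $\kappa_j$. Each step applies the optimal transport map from the placebo unit to a base unit, and \eqref{eq:placebo} says that $\phi_t$ turns this walk into a martingale. If $I_t=(0,1)$, then $\phi_t(y)$ is the probability that the walk started at $y$ converges to the top of the support.

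\begin{definition}[Synthetic controls on an unknown scale]\label{def:method}
The method has two stages.
\begin{enumerate}
\item Find weights $(\kappa,\lambda)$ for which \eqref{eq:placebo} and \eqref{eq:treated} have a common increasing solution $\phi_t$ in every period $t\leq T_0$.
\item For $t>T_0$, solve \eqref{eq:placebo} for an increasing $\phi_t$ and report the quantile function
\begin{equation}\label{eq:formula}
\bar Q_t=\phi_t^{-1}\Bigl(\sum_{j\in B}\lambda_j\,\phi_t\circ Q_{jt}\Bigr).
\end{equation}
\end{enumerate}
\end{definition}

\subsection{Comparison to linear synthetic controls and changes-in-changes}

If $\phi_t$ is affine, then \eqref{eq:formula} is the distributional synthetic control of Gunsilius (2023). If it is the logarithm, then \eqref{eq:formula} is a geometric mean of quantiles. Like changes-in-changes, the method commutes with any increasing transformation of the outcome in any period.

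A small correction makes it valid in the changes-in-changes model too. Let $\bar F_t$ be the inverse of $\bar Q_t$, and consider $F_{11}\circ\bar Q_1\circ\bar F_t$. Under Assumption \ref{ass:model} we have $\bar Q_1=Q_{11}$, so this is just $\bar F_t$. Suppose instead that part (iii) is dropped and the $V_{jt}$ do not depend on $t$. Take any $\lambda$, and any $\kappa$ for which \eqref{eq:placebo} has a bounded, continuous, strictly increasing solution. That solution is unique up to affine maps by Theorem \ref{thm:scale} below, so $\bar F_t\circ h(t,\cdot)$ does not depend on $t$. It follows that $F_{11}\circ\bar Q_1\circ\bar F_t=F_{1t}$.

\section{Identification of the counterfactual distribution}

\subsection{Identification of the production functions}

\begin{assumption}\label{ass:lattice}
For every $t$, either $I_t$ is bounded, or period $t$ is regular and, at each infinite end of $I_t$, the numbers $\log(\sigma_j/\kappa\cdot\sigma)$, $j\in B$, generate a dense subgroup of $\R$.
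\end{assumption}

Almost every slope vector satisfies the last condition. Note that $I_t$ is the support of the unobservable, so outcomes can be unbounded and heavy-tailed even when $I_t$ is bounded.

\begin{theorem}\label{thm:scale}
Under Assumptions \ref{ass:model} and \ref{ass:lattice}, every nondecreasing solution of \eqref{eq:placebo} is an affine function of the inverse of $h(t,\cdot)$. Hence, given the weights, \eqref{eq:formula} is uniquely defined and equals the counterfactual quantile function $Q_{1t}$.
\end{theorem}

Some condition is needed at infinite ends. If $I_t=(0,\infty)$, $V_t=(V_{2t}/2,\,2V_{2t})$, $\kappa=(2/3,1/3)$ and $h(t,\cdot)=\id$, then $x(1+\varepsilon\sin(2\pi\log_2x))$ is another increasing solution for small $\varepsilon$.

\subsection{Identification of the weights}

Suppose that a second structure satisfying Assumption \ref{ass:model}, with weights $\theta'=(\kappa',\lambda')$, generates the same data. The change of scale $g$ between the two structures solves
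\begin{equation}\label{eq:W}
g(V_{2t})=\kappa'\cdot g(V_t),\qquad g(V_{1t})=\lambda'\cdot g(V_t)
\end{equation}
in each period $t\leq T_0$. The weights are therefore identified under the following condition.
\begin{quote}
(W) For every $\theta'\in\Theta\setminus\{\theta\}$ there is a period $t\leq T_0$ in which \eqref{eq:W} has no non-constant nondecreasing solution.
\end{quote}
For inference with bounded $I_t$ we also need the linearization of \eqref{eq:W},
\begin{equation}\label{eq:L}
u(V_{2t})-\kappa\cdot u(V_t)=a\cdot V_t,\qquad u(V_{1t})-\lambda\cdot u(V_t)=b\cdot V_t,
\end{equation}
where the entries of $a$ and of $b$ sum to zero.
\begin{quote}
(L) For every such $(a,b)\neq0$ there is a period $t\leq T_0$ in which \eqref{eq:L} has no solution $u$ that is continuous on the closure of $I_t$.
\end{quote}

\begin{theorem}\label{thm:weights}
Let Assumption \ref{ass:model} hold with $\kappa\neq\lambda$. Condition {\rm(W)} holds in each of the following cases, and so does {\rm(L)} if the intervals $I_t$ are bounded.
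\begin{enumerate}
\item[(a)] $m=2$, and one pre-treatment period is regular with bounded $I_t$.
\item[(b)] One pre-treatment period is regular, and $\psi_t$ lies in a dense $G_\delta$ subset of $\mathcal V(I_t)$ that depends only on $\theta$ and $I_t$.
\item[(c)] There are $m$ regular pre-treatment periods, and their $2m$ slope vectors lie outside a Lebesgue null set that depends only on $\theta$.
\end{enumerate}
If Assumption \ref{ass:lattice} also holds, then in each case all structures that satisfy Assumption \ref{ass:model} and generate the observed distributions have the same counterfactual distributions. These are given by Definition \ref{def:method}.
\end{theorem}

The competing structures in the last statement need not be regular or generic. Exceptional cases do exist. If $T_0=1$ and $V_1=\sigma R_1$ on $I_1=(0,\infty)$, then every positive power of $x$ solves \eqref{eq:W} for suitable weights.

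\subsection{The placebo unit is necessary}

\begin{proposition}\label{prop:nec}
Remove unit $2$ from the data and from Assumption \ref{ass:model}.
\begin{enumerate}
\item[(i)] For $t>T_0$ and every $q$, the identified set for $Q_{1t}(q)$ is the whole open interval between $\min_{j\in B}Q_{jt}(q)$ and $\max_{j\in B}Q_{jt}(q)$. This remains true if $\lambda$ is known.
\item[(ii)] If all pre-treatment periods are regular with bounded $I_t$, then for every weight vector in a neighborhood of $\lambda$, equation \eqref{eq:treated} has a continuous, strictly increasing solution in every pre-treatment period.
\end{enumerate}
\end{proposition}

In the factor model \eqref{eq:factor}, the $r+1$ vertices of the simplex therefore never identify the counterfactual, whatever the number of periods. One more control unit inside the simplex generically does.

\section{Estimation and inference from samples}

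\subsection{The empirical estimator}

We observe independent random samples of sizes $n_{jt}$. Their total is $n$, and each $n_{jt}/n$ has a positive limit. Let $\hat F_{jt}$ and $\hat Q_{jt}$ be the empirical distribution and quantile functions.

We stop the empirical random walk near the extreme ranks. Let $\hat\delta_t$ be the smallest $\delta\geq n^{-2/3}$ such that
\begin{equation}\label{eq:straddle}
\min_{j\in B}\hat F_{2t}(\hat Q_{jt}(p))<p<\max_{j\in B}\hat F_{2t}(\hat Q_{jt}(p))
\end{equation}
for all $p\in(\delta,1-\delta)$ in the range of $\hat F_{2t}$. We show that $\hat\delta_t\to0$; if $\hat\delta_t\geq1/2$ the estimator can be defined arbitrarily. For $\kappa'\in\Delta^\circ$ define $\hat\phi=\hat\phi_{t,\kappa'}$ by
\[
\hat\phi(y)=
\begin{cases}
0&\text{if }\hat F_{2t}(y)\leq\hat\delta_t,\\
1&\text{if }\hat F_{2t}(y)\geq1-\hat\delta_t,\\
\kappa'\cdot\hat\phi\bigl(\hat Q_t(\hat F_{2t}(y))\bigr)&\text{otherwise.}
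\end{cases}
\]
This is a sparse linear system indexed by the ranks of the placebo sample. By \eqref{eq:straddle} the walk is absorbed almost surely, so the unique solution is the probability of absorption at the top. It is nondecreasing because each step preserves order.

Let $\Theta_0\subset\Theta$ be compact with $\theta$ in its relative interior. Let $\hat\theta=(\hat\kappa,\hat\lambda)$ minimize over $\Theta_0$, up to $n^{-2}$, the criterion
\[
\hat C(\theta')=\sum_{t\leq T_0}\int_0^1\min\left\{1,\left[\frac{\hat\phi_{t,\kappa'}(\hat Q_{1t}(q))-\lambda'\cdot\hat\phi_{t,\kappa'}(\hat Q_t(q))}{\hat\phi_{t,\kappa'}(\hat Q_{2t}(3/4))-\hat\phi_{t,\kappa'}(\hat Q_{2t}(1/4))}\right]^2\right\}dq.
\]
The integrand is set to one if the denominator vanishes. For $t>T_0$ we estimate the counterfactual distribution function $F_{1t}$ by
\[
\hat F_{1t,N}(y)=\int_0^1\one\bigl\{\hat\lambda\cdot\hat\phi_{t,\hat\kappa}(\hat Q_t(q))\leq\hat\phi_{t,\hat\kappa}(y)\bigr\}\,dq.
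\]

\subsection{Consistency and large-sample distribution}

\begin{theorem}\label{thm:est}
Let Assumptions \ref{ass:model} and \ref{ass:lattice} and Condition {\rm(W)} hold.
\begin{enumerate}
\item[(i)] $\hat\theta\to\theta$ and $\sup_y|\hat F_{1t,N}(y)-F_{1t}(y)|\to0$ in probability for all $t>T_0$.
\item[(ii)] Suppose also that all periods are regular with bounded $I_t$, that all latent densities are continuous and positive on the closure of $I_t$, and that {\rm(L)} holds. Then $\sqrt n(\hat\theta-\theta)$ and the processes $\sqrt n(\hat F_{1t,N}-F_{1t})\in\ell^\infty(\R)$, $t>T_0$, converge jointly to a tight, centered Gaussian limit. The bootstrap that resamples within each unit and period estimates its law consistently.
\end{enumerate}
\end{theorem}

The limit is given in \eqref{eq:limit}. When it is non-degenerate, the bootstrap yields uniform confidence bands for the counterfactual distribution function, which can be inverted into bands for the quantile function. Not knowing the production functions thus has no effect on the rate of convergence.

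\section{Illustration}

Take two periods, $I_t=(0,1)$, and
\[
V_{jt}(q)=q+\mu_jc_t\,q(1-q),\qquad(\mu_1,\mu_2,\mu_3,\mu_4)=(\tfrac12,0,-1,1),
\]
with $c_1\neq c_2$ in $(0,1)$. Then $\kappa=(\frac12,\frac12)$ and $\lambda=(\frac14,\frac34)$. Let $h(1,u)=u$ and $h(2,u)=u^2$.

The linear synthetic control built from units $3$ and $4$ fits the first period perfectly. In the second it overstates the $q$-th quantile by $\frac34c_2^2q^2(1-q)^2$. Changes-in-changes with control unit $j$ predicts the latent quantile function $V_{j2}\circ V_{j1}^{-1}\circ V_{11}$. Its slope at zero is $(1+\mu_jc_2)(1+c_1/2)/(1+\mu_jc_1)$, which differs from the true slope $1+c_2/2$ for every control unit. By Theorem \ref{thm:weights}(a), Definition \ref{def:method} recovers the counterfactual exactly, and Theorem \ref{thm:est}(ii) applies.

\section{Conclusion}

The scale on which a distributional synthetic control is valid can be learned from the control units. One placebo unit is necessary for this and generically sufficient, and with bounded unobservables the counterfactual remains estimable at the parametric rate.

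Our results assume continuous outcomes, a common support within each period, and exact latent barycenters. They do not cover discrete outcomes or unit-level shocks that break the barycentric relations. For unbounded unobservables we have proved identification and consistency, and the rate of convergence remains open.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Abadie, A., A. Diamond and J. Hainmueller (2010). Synthetic control methods for comparative case studies. \emph{JASA} 105.

Abadie, A. and J. Gardeazabal (2003). The economic costs of conflict. \emph{American Economic Review} 93.

Alsed\`a, L. and M. Misiurewicz (2014). Random interval homeomorphisms. \emph{Publicacions Matem\`atiques} 58.

Alvarez, L. and V. Orestes (2026). Quantile mixture models: theory and applications. arXiv:2612.35512.

Athey, S. and G. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74.

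Botosaru, I., C. Muris and K. Pendakur (2023). Identification of time-varying transformation models with fixed effects. \emph{Journal of Econometrics} 232.

Brofferio, S., D. Buraczewski and T. Szarek (2020). On uniqueness of invariant measures for random walks on HOMEO$(\R)$. arXiv:2008.01185.

Chen, S. and J. Feng (2023). Group-heterogeneous changes-in-changes and distributional synthetic controls. arXiv:2307.15313.

de Haan, L. and A. Ferreira (2006). \emph{Extreme Value Theory}. Springer.

Deny, J. (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{S\'eminaire Brelot--Choquet--Deny} 4.

Deroin, B., V. Kleptsyn, A. Navas and K. Parwani (2013). Symmetric random walks on Homeo$^+(\R)$. \emph{Annals of Probability} 41.

D'Haultf\oe uille, X. and P. F\'evrier (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica} 83.

Gunsilius, F. (2023). Distributional synthetic controls. \emph{Econometrica} 91. Preprint arXiv:2001.06118.

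Jarczyk, W. (1991). \emph{A Recurrent Method of Solving Iterative Functional Equations}. University of Silesia.

Kato, M. et al. (2023). Asymptotically unbiased synthetic control methods by distribution matching. arXiv:2307.11127.

Okano, R. and D. Kurisu (2026). Functional synthetic control methods for metric space-valued outcomes. arXiv:2601.07539.

Ramachandran, B. and K.-S. Lau (1991). \emph{Functional Equations in Probability Theory}. Academic Press.

Roth, J. and P. Sant'Anna (2023). When is parallel trends sensitive to functional form? \emph{Econometrica} 91.

Sontag, E. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science} 12.

Tian, W. (2023). The synthetic control method with nonlinear outcomes. arXiv:2306.01967.

Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica} 83.

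van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.

van der Vaart, A. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Van Dijcke, D., F. Gunsilius and A. Wright (2024). Return to office and the tenure distribution. Preprint.

Wied, D. (2026). A synthetic control approach to conditional distributional treatment effects. arXiv:2606.09625.

Wilkie, A. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{Journal of the AMS} 9.

Zhang, L., X. Zhang and X. Zhang (2024). Asymptotic properties of the distributional synthetic controls. Preprint.
\par}

\appendix
\section{Proofs of the main results}

\subsection{Notation and auxiliary results}

We fix a period, drop the index $t$, and work on the latent scale. Put $A_j=V_j\circ V_2^{-1}$, $A=(A_j)_{j\in B}$, $A_-=\min_{j\in B}A_j$ and $A_+=\max_{j\in B}A_j$. Then
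\[
\kappa\cdot A=\id,\qquad A_1=\lambda\cdot A,\qquad A_-<\id<A_+ .
\]
Iterates of $A_+$ tend to the upper end of $I$, and iterates of $A_-$ to the lower end. In a regular period $A_j'\to\sigma_j/\kappa\cdot\sigma$ at an end with slope vector $\sigma$. The system \eqref{eq:W} becomes
\begin{align}
g&=\kappa'\cdot g(A),\label{eq:A1}\\
g(A_1)&=\lambda'\cdot g(A).\label{eq:A2}
\end{align}
If a nondecreasing $g$ satisfies one of these equations on a dense set, then its left- and right-continuous versions satisfy it everywhere. Affine changes of the latent scale, including reflections, preserve the form of the equations. We may therefore take $I$ to be $(0,1)$, $(0,\infty)$ or $\R$, and a given end to be the lower end $0$ or the upper end $+\infty$.

Let $X_k$ be the walk that applies $A_j$ with probability $\kappa_j$, and let $Pf=\kappa\cdot f(A)$. Then $X_k$ is a martingale. Almost surely it does not converge to a point of $I$, since every index is drawn infinitely often and the $A_j$ have no common fixed point. In particular, if $I=(0,1)$ and $X_0=x$, then $X_k\to1$ with probability $x$ and $X_k\to0$ otherwise.

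Call $K=[k_0,k_1]\subset I$ \emph{wide} if $A_-(k_1)>k_0$ and $A_+(k_0)<k_1$. All sufficiently large compact intervals are wide.

\begin{lemma}\label{lem:compact}
Let $\kappa'\in\Delta^\circ$ and let $K$ be wide.
\begin{enumerate}
\item[(i)] A non-constant nondecreasing solution of \eqref{eq:A1} is non-constant on $K$.
\item[(ii)] Let $\kappa^n\to\kappa'$, and let $A^n_j$ be nondecreasing maps converging to $A_j$ locally uniformly. Let $g_n$ be nondecreasing, with $g_n(k_0)=0$, $g_n(k_1)=1$, and $g_n=\kappa^n\cdot g_n(A^n)$ on intervals that exhaust $I$. Then there are a subsequence and a non-constant, nondecreasing, right-continuous solution $g$ of \eqref{eq:A1} such that $g_n(x_n)\to g(x)$ whenever $x_n\to x$ and $g$ is continuous at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\underline\kappa=\min_j\kappa'_j$. If $g$ is nondecreasing and satisfies \eqref{eq:A1} at $x$, then
\begin{equation}\label{eq:harnack}
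\underline\kappa\,[g(A_+x)-g(x)]\leq g(x)-g(A_-x),
\end{equation}
and the same holds with the two increments interchanged. For $x\geq k_1$ we have $A_-x>k_0$. Hence passing from $[k_0,x]$ to $[k_0,A_+x]$ multiplies the increment of $g$ by at most $1+1/\underline\kappa$. The same is true downwards, and finitely many such steps cover any compact set. This proves (i).

For large $n$ the same steps can be made with $A^n$ and $\kappa^n$, so the $g_n$ are eventually uniformly bounded on each compact set. Helly's theorem gives the limit $g$, which increases by at least one on any neighborhood of $K$. The equation passes to the limit outside a countable set, and hence holds everywhere.
\end{proof}

Equations of the form \eqref{eq:A2} pass to the limit in the same way.

Let $\Omega$ be the set of non-constant vectors in $(0,\infty)^m$. Put $\ell_s(x)=(x^s-1)/s$ and $\ell_0=\log$. For $\sigma\in\Omega$, the power mean $\ell_s^{-1}(\kappa'\cdot\ell_s(\sigma))$ is analytic, has a positive derivative in $s$, and runs from $\min_j\sigma_j$ to $\max_j\sigma_j$. So there is a unique $s=s(\sigma,\kappa')$ with
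\[
\kappa'\cdot\ell_s(\sigma)=\ell_s(\kappa\cdot\sigma),
\]
and it is analytic in $(\sigma,\kappa')$. Define
\[
Z(\theta')=\bigl\{\sigma\in\Omega:\ \lambda'\cdot\ell_s(\sigma)=\ell_s(\lambda\cdot\sigma)\text{ for }s=s(\sigma,\kappa')\bigr\}.
\]

We use the following case of the theorem of Deny (1960); see also Ramachandran and Lau (1991). Let $d_j$ be real numbers, not all zero. A continuous $f\geq0$ on $\R$ with $f(z)=\sum_j\kappa'_jf(z+d_j)$ has the form $\sum_s\pi_s(z)e^{sz}$. Here $s$ runs over the real roots of $\sum_j\kappa'_je^{sd_j}=1$, and each $\pi_s\geq0$ has every $d_j$ as a period.

\begin{lemma}\label{lem:tail}
Consider a regular period, an end with slope vector $\sigma$, and a non-constant nondecreasing $g$.
\begin{enumerate}
\item[(i)] If $g$ solves \eqref{eq:A1} and \eqref{eq:A2}, then $\sigma\in Z(\theta')$.
\item[(ii)] If $g=Pg$, the end is $+\infty$, and Assumption \ref{ass:lattice} holds, then $g(Lx)/g(L)\to x$ as $L\to\infty$, locally uniformly in $x>0$.
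\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_j=\log(\sigma_j/\kappa\cdot\sigma)$. As $L$ tends to the end, $A_j(Lx)/L\to e^{d_j}x$ locally uniformly on $(0,\infty)$. If $K$ is wide for the limit maps, then $LK$ is eventually wide for $A$, so $g$ is non-constant on it. By Lemma \ref{lem:compact}(ii), affine normalizations of $g(L\,\cdot)$ converge along a subsequence to a non-constant nondecreasing $\tilde g$. It solves the same equations as $g$, with the limit maps in place of $A$.

Let $v$ be the convolution of $\tilde g\circ\exp$ with a smooth, compactly supported density. Both $v$ and $v'\geq0$ solve $f(z)=\sum_j\kappa'_jf(z+d_j)$. The roots in Deny's theorem are $0$ and $s=s(\sigma,\kappa')$. By strict convexity they coincide exactly when $\kappa'\cdot d=0$. If $s\neq0$, let $sz\to-\infty$ in
\[
0=\sum_j\kappa'_j\int_z^{z+d_j}\bigl(\pi_0(y)+\pi_s(y)e^{sy}\bigr)dy.
\]
This shows that the mean of $\pi_0$ times $\kappa'\cdot d$ is zero, so $\pi_0=0$. In all cases, then, $v'(z)=\pi(z)e^{sz}$ with $\pi\geq0$ periodic and not identically zero.

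For (i), let $p>0$ be a period of $\pi$. The function $\int_0^pe^{-sy}v(z+y)\,dy$ solves both limit equations, which are translation invariant in $z$. Its derivative is a positive multiple of $e^{sz}$. Thus $\ell_s$ solves both limit equations, which means that $\sigma\in Z(\theta')$.

For (ii), we have $s=1$, and $\pi$ is constant because its periods are dense. As the mollifier is arbitrary, $\tilde g$ is affine. Every sequence $L\to\infty$ has such a subsequence, so
\[
\frac{g(Lx)-g(L)}{g(2L)-g(L)}\to x-1\qquad\text{for all }x>0.
\]
Taking $x=1/2$ and summing over dyadic intervals gives $g(L)/[g(2L)-g(L)]\to1$ (de Haan and Ferreira 2006, Theorem B.2.2). Hence $g(Lx)/g(L)\to x$, and monotonicity makes the convergence locally uniform.
\end{proof}

For $I=(0,1)$ put $w(x)=(x(1-x))^{1/3}$ and $\|f\|_w=\sup|f|/w$. Let $C_w$ be the space of continuous $f$ with $f/w\to0$ at both ends. In a regular period it contains $a\cdot A$ whenever the entries of $a$ sum to zero.

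\begin{lemma}\label{lem:contract}
In a regular period with $I=(0,1)$ there is $\rho<1$ such that $\kappa'\cdot w(A)\leq\rho w$ for all $\kappa'$ near $\kappa$, uniformly over a neighborhood of $\psi$ in $\mathcal V(I)$. Hence $\mathcal G=\sum_{k\geq0}P^k$ is bounded on $C_w$. If $u\in C[0,1]$ vanishes at both ends and $u-Pu=f\in C_w$, then $u=\mathcal Gf$.
\end{lemma}

\begin{proof}
Strict concavity gives $Pw<w$ on $(0,1)$, and at each end $Pw/w$ tends to $\sum_j\kappa_j(\sigma_j/\kappa\cdot\sigma)^{1/3}<1$. The ratio $\kappa'\cdot w(A)/w$ depends continuously on $(\kappa',\psi)$ in the supremum norm. This gives $\rho$. Finally, $P^ku\to0$ pointwise because the walk converges to the ends.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scale}}

\begin{proof}
Let $g=Pg$ be nondecreasing and non-constant. We show that $g$ is affine. Write $\tau_c$ for the first time that $X_k<c$, and $\tau^L$ for the first time that $X_k>L$.

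\medskip\noindent\emph{Step 1: Finite ends.}
Suppose that the upper end is finite, and start the walk at $x>c$. The martingale $X_{k\wedge\tau_c}$ is bounded and has mean $x$, so $\tau_c=\infty$ with positive probability. On this event $X_k$ tends to the upper end. The martingale $g(X_{k\wedge\tau_c})$ is bounded below by $g(A_-c)$, so it has a finite limit. Hence $g$ is bounded at this end, and by symmetry at any finite end. If $I=(0,1)$, bounded convergence now gives $g(x)=(1-x)g(0+)+xg(1-)$.

\medskip\noindent\emph{Step 2: Infinite ends.}
Suppose that the upper end is $+\infty$, and start at $x\geq c$. The martingale $X_{k\wedge\tau_c}$ is bounded below, so it has a finite limit. Hence $\tau_c<\infty$ almost surely. For $f=g$ and $f=\id$, optional stopping gives
\[
f(x)-E\bigl[f(X_{\tau_c});\,\tau_c<\tau^L\bigr]=E\bigl[f(X_{\tau^L});\,\tau^L<\tau_c\bigr].
\]
As $L\to\infty$, the left side tends to $f(x)-Ef(X_{\tau_c})$, which is positive for $f=\id$. Since $L<X_{\tau^L}\leq A_+L=O(L)$, Lemma \ref{lem:tail}(ii) shows that the ratio of the two right sides is $(1+o(1))g(L)/L$. Therefore $g(L)/L$ has a finite limit $\gamma\geq0$, and $u=g-\gamma\,\id$ satisfies
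\begin{equation}\label{eq:rep}
u(x)=E\,u(X_{\tau_c})\qquad\text{for all }c\leq x.
\end{equation}
Here $X_{\tau_c}\in[A_-c,c)$. If $I=(0,\infty)$, let $c\downarrow0$ and use Step 1 to obtain $u\equiv u(0+)$.

\medskip\noindent\emph{Step 3: The whole line.}
Step 2 at $-\infty$ gives a limit $\gamma_-$ of $g(x)/x$ there. If $\gamma_-\neq\gamma$, then $u$ tends to $+\infty$ or to $-\infty$ at $-\infty$, contradicting \eqref{eq:rep} as $c\to-\infty$. So $\gamma_-=\gamma$, and $u$ also satisfies the mirror image of \eqref{eq:rep}. Every value of $u$ is thus an average of its values on $[A_-0,A_+0]$. The same holds for $u(\cdot+)$ and $u(\cdot-)$.

By semicontinuity, $u(\cdot+)$ attains a global maximum $\overline u$ and $u(\cdot-)$ attains a global minimum $\underline u$. Suppose that $\overline u>\underline u$. Each $A_j$ maps maximizers to maximizers and minimizers to minimizers. We can therefore choose a maximizer $x$ and a minimizer $x'>x$. Run walks $X_k<X_k'$ from these points with the same indices, and put $D_k=X_k'-X_k$. From $g(X_k+)\leq g(X_k'-)$ we obtain $\gamma D_k\geq\overline u-\underline u$. The positive martingale $D_k$ thus has a finite positive limit, and $D_{k+1}/D_k\to1$.

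On the other hand, the slope vector at $+\infty$ is not constant. So there are an index $j$, a number $\eta>0$ and a level above which $|A_j'-1|\geq\eta$. By Step 2 at $-\infty$, the walk exceeds every level, and hence it is above this one infinitely often. By the conditional Borel--Cantelli lemma, $j$ is drawn at infinitely many of these times. At each of them $|D_{k+1}/D_k-1|\geq\eta$ by the mean value theorem. This contradiction shows that $u$ is constant.

Finally, \eqref{eq:formula} is unchanged by increasing affine transformations of $\phi_t$, so it equals $Q_{1t}$ by \eqref{eq:treated}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weights}}

\begin{proof}
We treat (W) and (L) together. An \emph{alternative} $\omega$ is a point $\theta'\in\Theta\setminus\{\theta\}$ in the first case, and a unit vector $(a,b)$ in the second. We say that $\psi$ \emph{admits} $\omega$ if \eqref{eq:W}, respectively \eqref{eq:L}, has a solution of the stated kind. This does not depend on $R$. In the second case we take $I=(0,1)$ and subtract an affine function from $u$ so that $u(0)=u(1)=0$. Put
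\begin{gather*}
\Ent_\kappa(\sigma)=\sum_j\kappa_j\sigma_j\log\sigma_j-(\kappa\cdot\sigma)\log(\kappa\cdot\sigma),\\
Z(a,b)=\Bigl\{\sigma\in\Omega:\ \frac{a\cdot\sigma}{\Ent_\kappa(\sigma)}=\frac{b\cdot\sigma}{\Ent_\lambda(\sigma)}\Bigr\}.
\end{gather*}
The function $\Ent_\kappa$ is positive on $\Omega$ and homogeneous of degree one. In both cases $Z(\omega)$ is invariant under scaling, and it is the zero set of a function that is analytic in $(\sigma,\omega)$.

\medskip\noindent\emph{Step 1: If $\psi$ admits $\omega$, then its slope vectors lie in $Z(\omega)$.}
For (W) this is Lemma \ref{lem:tail}(i). For (L), consider the end $0$ and let $H(x)=-x\log x$. As $x\to0$,
\begin{align*}
H(\kappa\cdot\psi(x))-\kappa\cdot H(\psi(x))&=x\,(\Ent_\kappa(\sigma)+o(1)),\\
u(\kappa\cdot\psi(x))-\kappa\cdot u(\psi(x))&=x\,(a\cdot\sigma+o(1)).
\end{align*}
Let $\beta>a\cdot\sigma/\Ent_\kappa(\sigma)$ and $f=\beta H-u+C\,\id$. Then $f\geq Pf$ on an interval $(0,x_1)$ that does not depend on $C$. For large $C$ we have $f\geq0$ on $[x_1,1]$, and $f(0)=0$. The walk either reaches $[x_1,1)$ or tends to $0$, so optional stopping gives $f\geq0$. Hence $\limsup_{x\to0}u/H\leq\beta$. Applying this to $-u$ as well gives $u/H\to a\cdot\sigma/\Ent_\kappa(\sigma)$. The same argument for the second equation in \eqref{eq:L} gives $u/H\to b\cdot\sigma/\Ent_\lambda(\sigma)$.

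\medskip\noindent\emph{Step 2: Slope vectors with two values.}
For $S\subset B$ write $\kappa_S=\sum_{j\in S}\kappa_j$, and similarly for other vectors. Suppose that $\kappa_S\neq\lambda_S$, and that $Z(\omega)$ contains $\one+c_i\one_S$ for two distinct nonzero numbers $c_1,c_2>-1$. We claim that $(\kappa'_S,\lambda'_S)=(\kappa_S,\lambda_S)$, respectively $a_S=b_S=0$.

For (W), let $s_i$ be the two exponents, $\beta_i=s_i-1$, and
\[
f_i(p)=\ell_{s_i}(1+c_ip)/\ell_{s_i}(1+c_i).
\]
At the four distinct points $0,\kappa_S,\lambda_S,1$, both functions take the values $0,\kappa'_S,\lambda'_S,1$. By Rolle's theorem the positive functions $f_1'$ and $f_2'$ agree at three points, so their logarithmic derivatives agree at two.

For (L), let
\[
f_i(p)=\frac{\beta_i}{c_i}\bigl[p(1+c_i)\log(1+c_i)-(1+c_ip)\log(1+c_ip)\bigr],
\]
where $\beta_i$ is the common value of the two ratios defining $Z(a,b)$. At the same four points both functions take the values $0,a_S,b_S,0$. So $f_1''$ and $f_2''$ agree at two points.

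In both cases we find that
\[
\beta_1c_1(1+c_2p)=\beta_2c_2(1+c_1p)
\]
for two values of $p$, and hence for all $p$. Comparing coefficients gives $\beta_1=\beta_2$ and then $\beta_1=0$. Thus $f_1=\id$, respectively $f_1=0$, which is the claim.

\medskip\noindent\emph{Step 3: Proof of (a).}
For $m=2$ we may assume $\psi_3>\psi_4$ on $(0,1)$. Then $\sigma_3>\sigma_4$ at the lower end and $\sigma_3<\sigma_4$ at the upper end. Steps 1 and 2 with $S=\{3\}$ show that no alternative is admitted.

\medskip\noindent\emph{Step 4: Each $Z(\omega)$ has empty interior.}
Otherwise, by analyticity, $Z(\omega)$ contains a component of $\Omega$. If $m=2$, this component contains $\one+c\one_S$ for one singleton $S$ and all $c>0$, and Step 2 gives a contradiction. If $m\geq3$, then $\Omega$ is connected, so Step 2 applies to every $S$ with $\kappa_S\neq\lambda_S$. Apply it to each $\{j\}$ with $\kappa_j\neq\lambda_j$. For one such $j$, apply it also to each $\{i,j\}$ with $\kappa_i=\lambda_i$. This gives $\theta'=\theta$, respectively $(a,b)=0$, again a contradiction.

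\medskip\noindent\emph{Step 5: Proof of (c).}
We count dimensions as in Sontag (2002). The set $\{(\omega,\sigma):\sigma\in Z(\omega)\}$ is definable in the real exponential field, which is o-minimal (Wilkie 1996). For definable sets, projections do not raise dimension, and the dimension of a family is at most that of its base plus that of its largest fiber. Moreover, empty interior is equivalent to less than full dimension and implies measure zero (van den Dries 1998, Chapters 3 and 4).

The alternatives form a set of dimension at most $2m-2$, and $\dim Z(\omega)\leq m-1$ by Step 4. So the $2m$-tuples of vectors that lie in a common $Z(\omega)$ form a set of dimension at most
\[
2m-2+2m(m-1)<2m^2 .
\]
This is the null set in (c), by Step 1.

\medskip\noindent\emph{Step 6: Stability of exclusion.}
Say that $\psi$ \emph{excludes} a compact set $C$ of alternatives if it admits none of them. Suppose that $\psi$ excludes $C$ and that $\psi^n\in\mathcal V(I)$ converges to $\psi$ locally uniformly. For (L), suppose also that $\psi$ and the $\psi^n$ lie in a bounded neighborhood on which Lemma \ref{lem:contract} holds uniformly and the derivatives are bounded away from zero. Then $\psi^n$ excludes $C$ for large $n$.

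If not, then along a subsequence $\psi^n$ admits some $\omega^n\to\omega\in C$. For (W), both parts of Lemma \ref{lem:compact} show that $\psi$ admits $\omega$. For (L), the solutions are $u_n=\sum_kP_n^k(a^n\cdot A^n)$. The terms are bounded by a constant times $\rho^kw$, and each converges locally uniformly. Hence $u_n\to\mathcal G(a\cdot A)$ locally uniformly, and again $\psi$ admits $\omega$.

\medskip\noindent\emph{Step 7: Proof of (b).}
The alternatives form a countable union of compact sets $C$. By Step 6, the set of $\psi$ that exclude $C$ is open. By Baire's theorem it suffices to show that it is dense.

Fix $\psi^0\in\mathcal V(I)$, an end with slope vector $\sigma^0$, and $\varepsilon>0$ so small that the closed ball of radius $3\varepsilon$ around $\psi^0$ is a neighborhood in $\mathcal V(I)$ as in Step 6. By Step 4, for each $\omega\in C$ there is a vector within $\varepsilon$ of $\sigma^0$ that lies outside $Z(\omega)$. It also lies outside $Z(\omega')$ for all nearby $\omega'$. So there are compact sets $C_1,\ldots,C_N$ covering $C$, and vectors $\sigma^1,\ldots,\sigma^N$ within $\varepsilon$ of $\sigma^0$, with $\sigma^i\notin Z(\omega)$ for all $\omega\in C_i$.

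Define recursively
\[
\psi^i=\psi^{i-1}+(\sigma^i-\sigma^{i-1})\chi_i .
\]
Here $\chi_i$ is a $C^1$ function with $|\chi_i'|\leq1$ and $\chi_i'=1$ near the end, which tends to zero at the end if the end is finite. It is supported in a neighborhood of the end that omits $x_0$ and on which all earlier $\chi_k'$ equal one. If $k\leq i$ is the last index whose support contains $x$, then
\[
(\psi^i-\psi^0)'(x)=\sigma^{k-1}-\sigma^0+(\sigma^k-\sigma^{k-1})\chi_k'(x).
\]
Hence every $\psi^i$ lies within $3\varepsilon$ of $\psi^0$. The slope vector of $\psi^i$ is $\sigma^i$, so $\psi^i$ excludes $C_i$ by Step 1. As the support of $\chi_i$ shrinks to the end, $\psi^i\to\psi^{i-1}$ locally uniformly. By Step 6 we can therefore choose $\chi_i$ so that $\psi^i$ still excludes $C_1\cup\cdots\cup C_{i-1}$. Then $\psi^N$ excludes $C$.

\medskip\noindent\emph{Step 8: The counterfactual.}
By (W), an observationally equivalent structure has the weights $\theta$. By Theorem \ref{thm:scale}, its latent scale in each period is an affine function of the true one. Its counterfactual is therefore \eqref{eq:formula}.
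\end{proof}

\subsection{Proof of Proposition \ref{prop:nec}}

\begin{proof}
(i) Equation \eqref{eq:treated} places $Q_{1t}(q)$ in the stated interval. Conversely, let $y=h(t,x)$ lie in it. Let $g$ be continuous, strictly increasing, and linear on each side of $x$. Since some $V_{jt}(q)$ lie on each side of $x$, we can choose the slopes so that $\lambda\cdot g(V_t(q))=g(x)$. Replace $h(t,\cdot)$ by $h(t,g^{-1}(\cdot))$, $V_t$ by $g(V_t)$, and $V_{1t}$ by $\lambda\cdot g(V_t)$. The data are unchanged, and the counterfactual $q$-quantile becomes $y$.

(ii) Let the treated unit play the role of the placebo unit, so that $A_j=V_j\circ V_1^{-1}$ on $I=(0,1)$. For $\lambda'$ near $\lambda$ put $P'f=\lambda'\cdot f(A)$. Since $P'\id-\id\in C_w$, Lemma \ref{lem:contract} shows that $(P')^k\id$ converges uniformly. The limit $g$ is continuous and nondecreasing, with $g=P'g$, $g(0)=0$ and $g(1)=1$.

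Let $x<x'$. Walks from these points with common indices drawn from $\lambda$ converge to $0$ and $1$, respectively, with probability $x'-x>0$. So some finite composition of the $A_j$ sends $x$ and $x'$ to points where $g$ differs. Iterating $g=P'g$ then gives $g(x)<g(x')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}

\begin{proof}
The estimator commutes with increasing transformations, so we may take $h(t,\cdot)=\id$. Write $\hat V_j$ for $\hat Q_{jt}$, and put $\hat A_j=\hat V_j\circ\hat F_2$ and $D_n=\{\hat\delta<\hat F_2<1-\hat\delta\}$.

\medskip\noindent\emph{Step 1: Consistency.}
It suffices to argue along a sequence of samples with $\hat F_j\to F_j$ uniformly. Then $\hat A_j\to A_j$ locally uniformly. Moreover, \eqref{eq:straddle} eventually holds on every compact range of ranks, so $\hat\delta\to0$ and the $D_n$ exhaust $I$.

Fix a wide interval $K$ whose interior contains the quartiles of $F_2$. For large $n$, no $\hat\phi_{\kappa'}$ is constant on $K$. Otherwise \eqref{eq:harnack} and \eqref{eq:straddle} would propagate the constant value to both absorbing sets. Normalize $\hat\phi_{\kappa'}$ to equal $0$ and $1$ at the ends of $K$. By Lemma \ref{lem:compact}(ii) and Theorem \ref{thm:scale}, it converges locally uniformly to an increasing affine function whenever $\kappa'\to\kappa$. Bounded convergence gives $\hat C(\theta)\to0$, and hence $\hat C(\hat\theta)\to0$.

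Suppose that $\hat\theta\to\theta'$ along a subsequence. In each pre-treatment period, Lemma \ref{lem:compact}(ii) gives a non-constant limit $g$ that solves \eqref{eq:A1}. After normalization, the denominators in $\hat C$ are at most one. So Fatou's lemma shows that $g$ solves the second equation in \eqref{eq:W} for almost every $q$, and hence for all $q$. By (W), $\theta'=\theta$. For $t>T_0$ the normalized $\hat\phi_{\hat\kappa}$ now converges to an increasing affine function, so $\hat F_{1t,N}\to F_{1t}$ pointwise. The convergence is uniform because the limit is a continuous distribution function. This proves (i).

\medskip
For (ii) take $I=(0,1)$. We first consider deterministic sequences of step distribution functions on $(0,1)$ with
\begin{equation}\label{eq:input}
\bigl\|\sqrt n(\hat F_j-F_j)-\xi_j\bigr\|_w\to0,\qquad\xi_j\in C_w,
\end{equation}
for every observed unit and period.

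\medskip\noindent\emph{Step 2: The transport maps.}
By \eqref{eq:input}, on the set where $n^{-2/3}<\hat F_2<1-n^{-2/3}$ we have $x(1-x)\geq cn^{-2/3}$. Off this set $x(1-x)\leq Cn^{-2/3}$. On the set, therefore,
\[
n^{-1/2}w(x)\leq Cn^{-1/18}x(1-x).
\]
Evaluating $\hat F_j$ at $A_jx\pm\eta x(1-x)$ for small $\eta>0$ shows that $\hat A_jx-A_jx=o(x(1-x))$ there, uniformly. By regularity, $A_+x-x$ and $x-A_-x$ are at least $cx(1-x)$. Hence \eqref{eq:straddle} holds on this set, and eventually $\hat\delta=n^{-2/3}$.

Now insert \eqref{eq:input} into the inequalities $\hat F_j(\hat V_j(q)-)\leq q\leq\hat F_j(\hat V_j(q))$, first for general $q$ and then for $q=\hat F_2(x)$. The mean value theorem gives
\begin{align*}
\sqrt n(\hat V_j-V_j)&\to\dot V_j:=-\xi_j(V_j)/F_j'(V_j)&&\text{uniformly on }(0,1),\\
\sqrt n(\hat A_j-A_j)\one_{D_n}&\to\dot A_j:=\bigl(\xi_2-\xi_j(A_j)\bigr)/F_j'(A_j)&&\text{in }\|\cdot\|_w.
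\end{align*}

\medskip\noindent\emph{Step 3: The scale.}
Let $\theta^n=(\kappa^n,\lambda^n)=\theta+(a^n,b^n)\to\theta$, and put $\epsilon_n=n^{-1/2}+|\theta^n-\theta|$. Define $\hat Pf=\one_{D_n}\,\kappa^n\cdot f(\hat A)$. By Step 2, $w(\hat A_j)/w(A_j)\to1$ uniformly on $D_n$. So Lemma \ref{lem:contract} gives $\hat Pw\leq\rho'w$ for some $\rho'<1$ and all large $n$. Also $\|\hat Pf-Pf\|_w\to0$ for each $f\in C_w$, because $f/w$ is small near the ends and $f$ is uniformly continuous.

The error $e=\hat\phi_{\kappa^n}-\id$ satisfies $e=\hat Pe+\kappa^n\cdot\hat A-\id$ on $D_n$, and it is $O(n^{-2/3})$ off $D_n$. Iterating until absorption gives
\[
e=\sum_{k\geq0}\hat P^k\bigl[\one_{D_n}\bigl(\kappa^n\cdot(\hat A-A)+a^n\cdot A\bigr)\bigr]+O(n^{-2/3}).
\]
The geometric bound allows us to pass to the limit term by term. Uniformly on $(0,1)$,
\begin{equation}\label{eq:scaleexp}
\hat\phi_{\kappa^n}=\id+\mathcal G\bigl(n^{-1/2}\kappa\cdot\dot A+a^n\cdot A\bigr)+o(\epsilon_n).
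\end{equation}

\medskip\noindent\emph{Step 4: The weights.}
In each pre-treatment period put $\mathcal Ru=u(V_1)-\lambda\cdot u(V)$ and
\[
W=\dot V_1-\lambda\cdot\dot V+\mathcal R\mathcal G(\kappa\cdot\dot A),\qquad
\mathcal L(a,b)=\mathcal R\mathcal G(a\cdot A)-b\cdot V.
\]
Stack these functions over $t\leq T_0$, with the norm
\[
\|f\|^2=\sum_{t\leq T_0}\bigl(V_{2t}(3/4)-V_{2t}(1/4)\bigr)^{-2}\int_0^1f_t(q)^2\,dq .
\]
By \eqref{eq:scaleexp}, the truncation in $\hat C(\theta^n)$ is eventually inactive, and
\[
\hat C(\theta^n)^{1/2}=\bigl\|n^{-1/2}W+\mathcal L(a^n,b^n)\bigr\|+o(\epsilon_n).
\]
If $\mathcal L(a,b)=0$, then $u=\mathcal G(a\cdot A)$ solves \eqref{eq:L} in every pre-treatment period. So $\mathcal L$ is injective by (L). By Step 1 the expansion applies to $\theta^n=\hat\theta$. Comparing $\hat C(\hat\theta)$ with $\hat C(\theta)$ gives $\hat\theta-\theta=O(n^{-1/2})$. Let $(a^*,b^*)$ be the unique minimizer of $\|W+\mathcal L(a,b)\|$. Comparing $\hat C(\hat\theta)$ with $\hat C(\theta+n^{-1/2}(a^*,b^*))$ then gives $\sqrt n(\hat\theta-\theta)\to(a^*,b^*)$.

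\medskip\noindent\emph{Step 5: The counterfactual.}
In a period $t>T_0$ put
\[
\dot\phi=\mathcal G(\kappa\cdot\dot A+a^*\cdot A),\qquad\dot S=b^*\cdot V+\lambda\cdot\bigl(\dot V+\dot\phi(V)\bigr).
\]
Both functions are continuous and vanish at the ends. Up to uniform errors $o(n^{-1/2})$, we have $\hat\phi_{\hat\kappa}=\id+n^{-1/2}\dot\phi$, and the nondecreasing function $\hat\lambda\cdot\hat\phi_{\hat\kappa}(\hat V)$ equals $V_1+n^{-1/2}\dot S$. Define
\begin{equation}\label{eq:limit}
\zeta(x)=F_1'(x)\bigl[\dot\phi(x)-\dot S(F_1(x))\bigr].
\end{equation}
For $\eta>0$ let $q_\pm=F_1(x)+n^{-1/2}(\zeta(x)\pm\eta)$. For large $n$ and all $x$ we have $q_+>0$ and $q_-<1$. Moreover, the inequality in the definition of $\hat F_{1t,N}(x)$ holds at $q_-$ and fails at $q_+$, whenever these points lie in $(0,1)$. Hence $\sqrt n(\hat F_{1t,N}-F_{1t})\to\zeta$ uniformly. On the original scale the limit is $\zeta\circ\phi_t$, extended by zero off the support.

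\medskip\noindent\emph{Step 6: Weak convergence and the bootstrap.}
The formulas above express the limits as $\Lambda\xi$, where $\Lambda$ is linear and bounded on measurable functions with finite norm $\|\cdot\|_w$. The weighted empirical process is Donsker because $w^{-2}$ is integrable (van der Vaart 1998, Example 19.12). So $\hat\xi=(\sqrt n(\hat F_{jt}-F_{jt}))_{j,t}$ converges weakly in $\|\cdot\|_w$ to independent, rescaled Brownian bridges with paths in $C_w$. By Steps 2--5 and the extended continuous mapping theorem (ibid., Theorem 18.11), the normalized estimation error equals $\Lambda\hat\xi+o_P(1)$. This gives the Gaussian limit.

The bootstrap process $\hat\xi^*$ converges conditionally to the same limit as $\hat\xi$ (ibid., Theorem 23.7). Thus $\hat\xi+\hat\xi^*$ converges unconditionally to a limit in $C_w$, and the normalized error of the bootstrap estimator equals $\Lambda(\hat\xi+\hat\xi^*)+o_P(1)$. The difference of the two expansions is $\Lambda\hat\xi^*+o_P(1)$, which proves the last claim.
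\end{proof}

\end{document}
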